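\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\Sp{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf Treatment of the quantum supersymmetry anomaly at arbitrary order, and its global obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Direct quantization of a one-dimensional system with supercharges of order $n\geq2$ in momentum destroys their conservation. For $n=2$ one Schwarzian term restores it. We construct an anomaly-free quantization for every $n$ and an arbitrary superpotential $W$, away from degeneracy points. The corrections are local, and they form the asymptotic expansion of exactly supersymmetric systems. We prove that a prescription can be polynomial in $\hbar$ only for $n\leq2$, and can involve finitely many derivatives only for $n\leq3$. If $W$ has simple zeros, a part of the anomaly can be irremovable: the supercharge $(W+ip)^n\theta^+$ survives quantization if and only if the oscillation periods in all the wells of $W^2$ agree through order $E^{n-2}$ in the energy.
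\end{abstract}

\section{Introduction}

In supersymmetric quantum mechanics two Schr\"odinger operators are intertwined by a differential operator. Its order is one in Witten's model \cite{Witten}. For order $n>1$ the supercharges anticommute to a polynomial of degree $n$ in the Hamiltonian \cite{AIS,ACDI,AST}. Classical systems with such a nonlinear supersymmetry exist for every $n$ and contain an arbitrary superpotential $W(x)$. The simplest ones have the holomorphic supercharge $(W+ip)^n\theta^+$. Their direct quantization is anomalous: the supercharges cease to be conserved unless $W'''=0$ \cite{Plyu1,KliPly}.

For $n=2$ and nonvanishing $W$ the anomaly is cancelled by a single term of order $\hbar^2$ \cite{ACDI,KliPly}. Plyushchay identified this term with a Schwarzian derivative, derived it from a quantization prescription, and asked about the higher orders \cite{Ply}. Recently Cebrian and Plyushchay gave the prescription a projective meaning and a two-dimensional origin \cite{CP1,CP2}. They also showed that at fixed $W$ it extends through several simple zeros only if the slopes $|W'|$ there are equal. A condition of this type had appeared in the construction of potentials with two known levels \cite{Tka}.

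Less is known for $n>2$. Quantum systems of any order are produced by Darboux--Crum transformations \cite{Crum}, and special classes of superpotentials can be quantized at any order \cite{KliPly,AST}. Ioffe and Nishnianidze solved the third-order intertwining relations and described their classical limit \cite{IN}, see also \cite{KT}. Tanaka analysed the orders $n\leq4$ and named, as the ideal goal, an expression of all the coefficients through one function \cite{Tan}. The general problem of quantizing a given classical system of order $n>2$ is recorded as open in \cite{Rev}, and the recent works \cite{CP1,CP2} do not go beyond the second order in this respect.

Here we obtain three results for arbitrary $n$.
\begin{enumerate}
\item Every regular classical system has an anomaly-free quantization. It is given by a unique series of local corrections, and for small $\hbar$ it is realized by exactly supersymmetric operators. In the holomorphic case the first correction is again the Schwarzian, with a coefficient proportional to $n^2-1$.
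\item The series cannot be made finite. No redefinition of the superpotential makes it terminate for $n\geq3$, or bounds the number of derivatives in it for $n\geq4$. In particular, the goal of \cite{Tan} cannot be reached for $n\geq4$ with finitely many derivatives and no integrations.
\item For holomorphic systems with simple zeros of $W$ we find the complete obstruction to quantization. It consists of $n-1$ classical invariants of each zero, the first of which is the slope.
\end{enumerate}

These results are derived in Sections \ref{S2}, \ref{S3} and \ref{S4}, respectively. Section \ref{S5} contains examples, and Section \ref{S6} lists the questions left open. Two estimates which convert formal solutions into exact ones are proved in the Appendix.

\section{Quantum anomaly and its treatment at arbitrary order}\label{S2}

Let a particle move on $X$, which is the line, an interval or a circle. As in \cite{Ply}, we take $\{x,p\}=1$, $\{\theta^+,\theta^-\}=-i$, $N=\theta^+\theta^-$, and
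\be
\mathcal H=\tfrac12(p^2+v)+\nu N,\qquad \mathcal Q_+=q\,\theta^+,\qquad
q=\xi^n+s_1\xi^{n-1}+\dots+s_n,\qquad \xi=ip .
\ee
The functions $v,\nu,s_k$ of $x$ are smooth and real. We define the superpotential by $s_1=nW$, and put $s_0=1$. Conservation of $\mathcal Q_+$ means
\be\label{cl}
\xi q_x+\tfrac12v'q_\xi=\nu q ,
\ee
and the highest power of $\xi$ gives $\nu=nW'$. By (\ref{cl}), the product $q(\xi)q(-\xi)$ does not depend on $x$ at fixed $E=v-\xi^2$. It is therefore a monic polynomial $P(E)$ of degree $n$ with constant coefficients, the polynomial of the classical superalgebra. If $E_j$ are its roots, then
\be
q=\prod_{j=1}^n(\xi+w_j),\qquad w_j^2=v-E_j .
\ee
We call the system \emph{irreducible} if $w_j+w_k\neq0$ for all $j\neq k$, that is, if $q$ has no factor $E-E_j$. We call it \emph{regular} if, in addition, $s_{n-1}\neq0$. For $n=2$, and for the holomorphic systems $q=(\xi+W)^n$, $v=W^2$, $P=E^n$ with $n\geq2$, both conditions reduce to $W\neq0$.

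To treat multiple and complex roots on an equal footing, we use the $n$-dimensional algebra $\A$ of polynomials in $E$ modulo $P$. Write $q=A(E)+\xi B(E)$, so that $A^2-(v-E)B^2=P$. If $B(E_j)=0$, then also $A(E_j)=0$. Hence $B$ is invertible in $\A$ for an irreducible system, and $w=A/B\in\A$ satisfies $w(E_j)=w_j$. Thus
\be\label{w}
w^2=v-E,\qquad \tr w=nW,\qquad q=\det(\xi+w),
\ee
where the trace and determinant refer to multiplication in $\A$. Since $E=v-w^2$, the elements $1,w,\dots,w^{n-1}$ form a basis of $\A$. Conversely, every smooth solution of (\ref{w}) satisfies (\ref{cl}), because $ww'=v'/2$. The linearization of the first two equations in (\ref{w}) is the map
\be\label{lin}
(\delta w,\delta v)\mapsto(2w\,\delta w-\delta v,\ \tr\delta w).
\ee
Its determinant is $\det(2w)\tr(2w)^{-1}=2^{n-1}s_{n-1}$, where the last form also holds for non-invertible $w$ by continuity. For a regular system, then, $v$ and $s_k$ are locally algebraic functions of $W$, and $W(x)$ is arbitrary.

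\medskip
We pass to the quantum case. Put $\partial=\hbar\,d/dx$. Omitting the factor $1/2$ in the Hamiltonians, we look for operators with real coefficients such that
\be\label{int}
\hat q\hat H_-=\hat H_+\hat q,\qquad \hat H_\pm=-\partial^2+V_\pm,\qquad
\hat q=\partial^n+\hat s_1\partial^{n-1}+\dots+\hat s_n .
\ee
A \emph{quantization} is a solution with $V_\pm\to v$ and $\hat s_k\to s_k$ as $\hbar\to0$. It is \emph{formal} if the coefficients are power series in $\hbar$, and \emph{exact} if they are smooth functions at each of the values of $\hbar$ considered.

Comparison of the highest coefficients in (\ref{int}) gives $V_+-V_-=2\hbar\hat s_1'$. The operator $\hat q^\dagger\hat q$ is symmetric and commutes with $\hat H_-$. Any such real operator has even order and a constant leading coefficient. Subtracting powers of $\hat H_-$, we recover the known superalgebra \cite{AST}
\be\label{alg}
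\hat q^\dagger\hat q=\hat P(\hat H_-),\qquad \hat q\hat q^\dagger=\hat P(\hat H_+),
\ee
with $\hat P$ monic of degree $n$.

We now reduce (\ref{int}) to one Riccati equation. The reduction is an algebraic form of the Darboux--Crum construction, and it is valid both formally and exactly. Write $\hat q=\sum_k(A_k+B_k\partial)\hat H_-^k$ and put $\hat A=\sum A_kE^k$, $\hat B=\sum B_kE^k$. Left multiplication by $\partial$ sends $(\hat A,\hat B)$ to $(\hbar\hat A'+(V_--E)\hat B,\ \hat A+\hbar\hat B')$. So (\ref{int}) is equivalent to
\begin{align}
\hbar^2\hat B''+2\hbar\hat A'&=(V_+-V_-)\hat B,\label{e1}\\
\hbar^2\hat A''+2\hbar(V_--E)\hat B'+\hbar V_-'\hat B&=(V_+-V_-)\hat A.\label{e2}
\end{align}
Consider the monic polynomial of degree $n$
\be\label{Pi}
\Pi(E)=\hat A^2+\hbar(\hat A\hat B'-\hat B\hat A')-(V_--E)\hat B^2 .
\ee
The derivative $\hbar\,\partial_x\Pi$ equals $\hat A$ times the left side of (\ref{e1}) minus $\hat B$ times the left side of (\ref{e2}). Hence $\Pi$ has constant coefficients. If $\hat B$ is invertible modulo $\Pi$, then $u=\hat A/\hat B$ satisfies
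\be\label{Ric}
\hbar u'=u^2+E-V_-\pmod \Pi .
\ee
The invertibility holds for any quantization of an irreducible system, formally or locally for small $\hbar$, since it holds at $\hbar=0$.

Conversely, take any monic $\Pi$ of degree $n$ with constant coefficients, and a solution of (\ref{Ric}). Let differential operators act on the residues modulo $\Pi$ by $\partial\cdot f=\hbar f'-uf$. Then (\ref{Ric}) reads $\hat H_-\cdot1=E$. Suppose that the elements $\partial^k\cdot1$, $0\leq k<n$, form a basis. There is then a unique monic $\hat q$ of order $n$ with $\hat q\cdot1=0$, and every operator annihilating $1$ is a left multiple of $\hat q$. In particular $\hat q\hat H_-=\hat H_+\hat q$, and the highest coefficients show that $\hat H_+$ has the form required in (\ref{int}). Applying (\ref{alg}) to $1$, we get $\hat P=\Pi$.

If $u=\hat A/\hat B$ comes from a solution of (\ref{int}), this construction returns the same solution. Indeed, $\hat q\cdot1=\hat A-\hat Bu=0$. The $n$ elements $\partial^k\cdot1$ therefore span all the $E^l=\hat H_-^l\cdot1$, and so form a basis.

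We can now quantize a regular system. Prescribe formal series $\hat W=W+O(\hbar)$ and $\hat P=P+O(\hbar)$, and substitute
\[
u=w+\sum_{k\geq1}\hbar^ku^{(k)},\qquad V_-=v+\sum_{k\geq1}\hbar^kV^{(k)}
\]
into (\ref{Ric}) with $\Pi=\hat P$, and into the condition $\hat s_1=n\hat W$. Since $\partial^k\cdot1=(-u)^k+O(\hbar)$, the basis condition holds. The Cayley--Hamilton theorem gives $\hat s_1=\tr u+\hbar(\dots)$, and shows that the classical limit of $\hat q$ is $\det(\xi+w)$. At order $\hbar^k$ we obtain
\be\label{rec}
2wu^{(k)}-V^{(k)}=\text{known},\qquad \tr u^{(k)}=\text{known},
\ee
where the right sides contain only the data and the lower orders. This is the invertible system (\ref{lin}). Each step is algebraic, and each factor $\hbar$ comes with one derivative when $\hat W=W$, $\hat P=P$.

For the exact statements we need uniformity. We say that the data are \emph{bounded} in either of two cases. In the first, $X$ is a compact interval or a circle. In the second, $X=\R$, the functions $v,s_k$ are bounded with all their derivatives, and $s_{n-1}$ and $\prod_{j<k}(w_j+w_k)$ stay away from zero at infinity. Estimates $O(\hbar^k)$ for functions are understood uniformly, with all $x$-derivatives.

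For bounded data Borel's lemma provides functions $u,V_-$ with the above expansions. They satisfy (\ref{Ric}) up to $O(\hbar^\infty)$. Part A of the Appendix corrects them by $O(\hbar^\infty)$ to an exact solution, which then gives $\hat q$ and $V_+$. We have proved the following.

\begin{theorem}\label{T1}
Let a classical system of order $n$ be regular on $X$. For any formal series $\hat W=W+O(\hbar)$ and $\hat P=P+O(\hbar)$ it has exactly one formal quantization with $\hat s_1=n\hat W$ and superalgebra (\ref{alg}).

For $\hat W=W$, $\hat P=P$ the terms of order $\hbar^k$ are universal polynomials in $W',\dots,W^{(k)}$, with $k$ derivatives in total, whose coefficients are algebraic functions of $W$. If the data are bounded, this series is the asymptotic expansion of an exact quantization, which exists for all small $\hbar$ and has the undeformed polynomial $\hat P=P$.
\end{theorem}

Let us find the first correction in the holomorphic case, with $\hat W=W$ and $\hat P=E^n$. Put $\hat z=\partial+W$. Direct quantization gives $\hat z^n$ and
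\[
\hat H^0_\pm=-\partial^2+W^2\pm n\hbar W'=-\hat z^2+2W\hat z+(1\pm n)\hbar W' .
\]
By the Leibniz rule the anomaly is
\[
\hat z^n\hat H^0_--\hat H^0_+\hat z^n=-\tfrac16n(n^2-1)\hbar^3W'''\hat z^{n-2}+O(\hbar^4).
\]
Let the lowest corrections be $\hbar^m\sum_{k=2}^nc_k\hat z^{n-k}$ in $\hat q$ and $\hbar^m\Delta$ in $V_\pm$. We take first $m=1$ and then $m=2$. At order $\hbar^{m+1}$, Eq.~(\ref{int}) reads
\[
n\Delta'\hat z^{n-1}+2\sum_{k=2}^n\left[c_k'\hat z-(Wc_k'+kW'c_k)\right]\hat z^{n-k}
=\tfrac16\delta_{m2}\,n(n^2-1)W'''\hat z^{n-2}.
\]
By Theorem \ref{T1} all the unknowns contain exactly $m$ derivatives, so no integration constants occur. Starting from $(W^nc_n)'=0$ when $n\geq3$, we get $c_n=\dots=c_3=0$. The remaining equations are $c_2=-n\Delta/2$ and $(W^2\Delta)'=\frac16\delta_{m2}(n^2-1)WW'''$. Thus there is no correction with $m=1$, and
\be\label{first}
V_\pm=W^2\pm n\hbar W'+\hbar^2\Delta+O(\hbar^3),\qquad
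\hat q=\hat z^n-\tfrac n2\hbar^2\Delta\,\hat z^{n-2}+O(\hbar^3),
\ee
\be\label{Sch}
\Delta=\frac{n^2-1}{6}\left(\frac{W''}{W}-\frac{W'^2}{2W^2}\right)=-\frac{n^2-1}{6}\,S(\zeta),\qquad \zeta'=\frac1W .
\ee
Here $S(\zeta)=(\zeta''/\zeta')'-\frac12(\zeta''/\zeta')^2$ is the Schwarzian derivative. For $n=2$ this is the correction of \cite{Ply}.

\section{Finite and terminating prescriptions}\label{S3}

For $n=2$ the series stops at the term (\ref{Sch}). One may hope that for $n>2$ it can be made finite by a better choice of $\hat W$ and $\hat P$, or by using another arbitrary function $y(x)$ in place of $W$.

Denote the derivatives of $y$ by $y_k$. By a \emph{finite prescription} we mean a formal solution of (\ref{int}), valid identically in $y$, with two properties. First, all its terms are smooth functions of the same variables $x,y_0,\dots,y_R$ on some open set. Second, its classical limit is irreducible, and $v$ depends on at least one $y_k$. The prescription is \emph{terminating} if it is also polynomial in $\hbar$. A function of these variables with zero total derivative is locally constant. So the coefficients of $\hat P$ depend on $\hbar$ only.

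Let $n=3$ and $\hat s_1=3\hat W$. Then $\hat B=b-E$, and we define $\sigma$ by $\hat A=3\hat W(b-E)+\sigma-\hbar b'/2$. Equation (\ref{e1}) becomes $V_+-V_-=6\hbar\hat W'$ together with $\sigma'=-3\hat Wb'$. Expanding (\ref{Pi}) in powers of $b-E$, we find
\be\label{n3}
\begin{gathered}
\sigma^2=\hat P(b)+\tfrac14\hbar^2b'^2,\qquad
\hat W=-\frac{\hat P_E(b)+\frac12\hbar^2b''}{6\sigma},\\
V_\pm=9\hat W^2+b-\tfrac12\hat P_{EE}(b)\pm3\hbar\hat W' .
\end{gathered}
\ee
Conversely, for $\sigma\neq0$ these relations imply (\ref{e1}) and $\Pi=\hat P$, and hence (\ref{e2}). This is the solution of Ioffe and Nishnianidze \cite{IN} in our notation. An irreducible classical system has $P(b)=\sigma^2>0$. Keeping $b$, $P$ and the sign of $\sigma$ classical in (\ref{n3}), we obtain a finite prescription, exact for all $\hbar$.

We show that no third-order prescription terminates. Suppose that $b$, $\sigma$ and $\hat P$ are polynomial in $\hbar$. The function $b$ must depend on $y$, since otherwise nothing in (\ref{n3}) would. Let $y_r$ be its highest variable, and put $t=y_{r+1}$. Then $b'$ is linear in $t$ with slope $\partial b/\partial y_r$. Differentiating the first relation in (\ref{n3}) twice in $t$, we get
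\be\label{div}
\sigma^3\sigma_{tt}=\tfrac14\hbar^2(\partial b/\partial y_r)^2\hat P(b).
\ee
Fix all the variables except $t$ so that the right side is a nonzero polynomial in $\hbar$. It does not depend on $t$, and $\sigma$ divides it. Up to constant factors it has finitely many divisors. The constant factor is fixed up to sign by $\sigma^2|_{\hbar=0}=P(b)|_{\hbar=0}\neq0$. So $\sigma$ takes finitely many values as $t$ varies, and is constant in $t$ by continuity. This contradicts (\ref{div}).

\medskip
Now let $n\geq4$. We use the method by which Hilbert showed that $z'=(y'')^2$ has no general solution free of integrations \cite{Hil}, see also \cite{Car}. It consists in differentiating with respect to the highest $y_k$.

We treat two settings together. In the first, we have a finite prescription, and $K$ is the ring of formal Laurent series in $\hbar$ with smooth coefficients. In the second, $\hbar\neq0$ is fixed, $K$ is the ring of smooth functions, and we have a solution of (\ref{int}) in $K$ with $V_-$ depending on $y$. We assume there that $\hat q$ has no right factor $\hat H_--c$, $c\in\mathbb C$, on any open set. In both settings the open set may be shrunk at will, and an element of $K$ which is not identically zero becomes invertible after shrinking. We start on a set where some $\partial V_-/\partial y_k$ is invertible.

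The element $\hat B$ can be made invertible modulo $\Pi$. In the first setting this follows from irreducibility. In the second, if $\hat B$ vanished identically at a root of $\Pi$, so would $\hat A$ by (\ref{Pi}), and $\hat q$ would have a forbidden factor. Thus we have a solution $u$ of (\ref{Ric}) in $\hat\A=K[E]/(\Pi)$. This is a free $K$-module of rank $n\geq4$, so it cannot be generated by three elements.

Let $\nabla$ be $\hbar$ times the total derivative. Put $\delta_k=\hbar^{-k}\partial/\partial y_k$ for $k\geq0$, and $\delta_k=0$ for $k<0$. The $\delta_k$ commute, and $[\delta_k,\nabla]=\delta_{k-1}$. Applying $\delta_k$ to (\ref{Ric}) gives
\be\label{down}
\delta_{k-1}u=(2u-\nabla)\delta_ku-\delta_kV_- .
\ee
Since $V_-$ depends on $y$, so does $u$. Let $r$ be the largest index with $\delta_ru\not\equiv0$, and put $\Sp=K+Ku$. Equation (\ref{down}) with $k=r+1,\,r,\,r-1$ yields
\be
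\delta_ru=\alpha,\qquad \delta_{r-1}u=2\alpha u+\beta,\qquad
\delta_{r-2}u\equiv2\alpha(u^2-E)\pmod\Sp ,
\ee
with $\alpha,\beta\in K$. We may take $\alpha$ invertible. Modulo $\Sp$ we then have
\[
\delta_{r-1}\delta_{r-2}u\equiv8\alpha^2u^2+2(\delta_{r-1}\alpha)(u^2-E),\qquad
\delta_{r-2}\delta_{r-1}u\equiv4\alpha^2(u^2-E).
\]
Therefore
\be\label{rel}
8\alpha^2u^2+\gamma(u^2-E)\in\Sp,\qquad \gamma=2\delta_{r-1}\alpha-4\alpha^2 .
\ee

Suppose first that $\gamma\not\equiv0$. After shrinking, (\ref{rel}) takes the form $E=\kappa u^2+\mu u+\mu_0$ with coefficients in $K$. So $u$ generates the algebra $\hat\A$. The elements $1,u,u^2,u^3$ are independent, because a relation between them would become monic after shrinking and leave at most three generators. Apply $\nabla$ to the expression for $E$ and use (\ref{Ric}). The coefficient of $u^3$ gives $\kappa(1+\kappa)=0$, so $\kappa$ is constant. Apply $\delta_{r-1}$ instead. The coefficient of $u^2$ gives $4\alpha\kappa=0$, so $\kappa=0$. Applying $\nabla$ once more, we get $\mu=0$. Then $E\in K$, which is impossible.

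Suppose next that $\gamma\equiv0$. Then $u^2+\mu u+\mu_0=0$, and $\Sp$ is a subalgebra. Put $\Sp_1=\Sp+KE$. By (\ref{Ric}), $\nabla\Sp_1\subset\Sp_1$. Applying $\nabla$ to the quadratic relation gives $(2u+\mu)E\in\Sp$, and hence $\Sp E\subset\Sp_1$. It follows that
\[
E^2=\nabla(uE)-(u^2-V_-)E\in\Sp_1 .
\]
Thus $\Sp_1$ contains $1$ and is stable under multiplication by $E$. So $\Sp_1=\hat\A$, and $\hat\A$ has three generators, which is again impossible.

Together with the known formulas for $n=1$ and $n=2$ \cite{Ply}, this proves the following.

\begin{theorem}\label{T2}
A terminating prescription of order $n$ exists if and only if $n\leq2$. A finite prescription exists if and only if $n\leq3$.

For $n\geq4$ and any fixed $\hbar\neq0$, let (\ref{int}) be solved identically in $y$ by smooth functions of $x,y_0,\dots,y_R$. If $\hat q$ has no right factor $\hat H_--c$ on any open set, then $V_-$ does not depend on $y$.
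\end{theorem}

In particular, for $n\geq4$ the series of Theorem \ref{T1} contains derivatives of $W$ of unbounded order. Using several arbitrary functions does not help, since freezing all but one of them only adds explicit dependence on $x$.

\section{Zeros of the superpotential and global anomaly}\label{S4}

The correction (\ref{Sch}) is in general singular at the zeros of $W$, where the classical holomorphic system is smooth. We ask when that system has a smooth quantization on all of $X$, with arbitrary corrections allowed.

Let $n\geq2$, and let $W$ have only simple zeros $x_i$, interior to $X$. Each is the bottom of a well of $W^2$. Taking $W$ as the integration variable, we expand the half-period of oscillations in this well:
\be\label{tau}
T_i(E)=\int_{W^2<E}\frac{dx}{\sqrt{E-W^2}}\sim\pi\sum_{k\geq0}\frac{\tau_k(x_i)}{4^k(k!)^2}E^k,\qquad
\tau_k=\sgn(W')\left(\frac1{W'}\frac d{dx}\right)^{2k}\frac1{W'} .
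\ee
For instance,
\[
\tau_0=\frac1{|W'|},\qquad \tau_1=\frac{3W''^2-W'W'''}{|W'|^5}.
\]
The action variable is $I_i(E)=\frac1{2\pi}\int_0^ET_i$. Its inverse series $G_i(I)$ is the Birkhoff normal form of the well. We compare three properties.
\begin{itemize}
\item[(a)] Each of $\tau_0,\dots,\tau_{n-2}$ takes the same value at all the zeros. Equivalently, the $G_i(I)$ agree modulo $I^n$.
\item[(b)] For all small $\hbar$, Eq.~(\ref{int}) has an exact solution, smooth on $X$, with $\hat q=\hat z^n+O(\hbar^2)$ and $V_\pm=W^2\pm n\hbar W'+O(\hbar^2)$.
\item[(c)] For some sequence $\hbar\to0$, Eq.~(\ref{int}) has exact smooth solutions with $V_\pm\to W^2$ and $\hat s_k\to\binom nkW^k$, with all derivatives on compact sets.
\end{itemize}
Clearly (b) implies (c). Note that (c) assumes neither locality nor an expansion in $\hbar$.

We need the WKB solutions at the bottom of a well \cite{HS}, their relation to the normal form (cf.\ \cite{CVN}), and a residue form of Dunham's quantization rule \cite{Dun}. We derive them in the form to be used.

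Put the zero at $x=0$, and let $\omega=W'(0)$, $\epsilon=\sgn\omega$, $\Phi'=W$. For a formal potential $V_-=W^2+\sum_{l\geq1}\hbar^lV^{(l)}$ we have
\be\label{L}
e^{\Phi/\hbar}\hat H_-e^{-\Phi/\hbar}=\hbar L,\qquad
L=-\hbar\frac{d^2}{dx^2}+2W\frac d{dx}+U,\qquad U=W'+\frac{V_--W^2}{\hbar}.
\ee
Let $U_0=U|_{\hbar=0}$. There are smooth functions $\rho$ and $g$ near $0$ with
\[
W\rho'=\omega\rho,\quad \rho'(0)=1,\qquad 2Wg'+(U_0-U_0(0))g=0,\quad g(0)=1 .
\]
In the coordinate $\rho$, and after conjugation by $g$, the operator $L|_{\hbar=0}$ becomes $2\omega\rho\,\partial_\rho+U_0(0)$. On smooth functions the kernel of $\rho\partial_\rho-j$ is spanned by $\rho^j$, and its range consists of the functions with no $\rho^j$ term in the Taylor series. Solving order by order, we obtain for each integer $j\geq0$ formal series with smooth coefficients
\be\label{wkb}
L\varphi_j=\lambda_j\varphi_j,\qquad \varphi_j=g\rho^j+O(\hbar),\qquad \lambda_j=2\omega j+U_0(0)+O(\hbar).
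\ee
We normalize them so that the corrections to $\varphi_j/g$ have no $\rho^j$ term. All the coefficients then depend continuously on $W$ in $C^\infty$.

Next regard $E$ as a free small parameter. The equation $\hbar u'=u^2+E-V_-$ has a unique solution $u=W+\dots$ which is a power series in $E$ and $\hbar$, with formal Laurent series in $x$ as coefficients. Define $J(E,\hbar)=-\Res_{x=0}u$. At $E=\hbar\lambda_j$ uniqueness gives $u=W-\hbar\varphi_j'/\varphi_j$, and therefore
\be\label{BS}
J(\hbar\lambda_j,\hbar)=\hbar j .
\ee
At $\hbar=0$ we have $u=w=W(1-E/W^2)^{1/2}$. Computing the residue in the variable $W$ and comparing with (\ref{tau}), we find $J(E,0)=\epsilon I_i(E)$. The next term of $u$ is $\hbar(w'+V^{(1)})/(2w)$, and $\Res(w'/w)=\Res(W'/w)=1$. Hence
\be\label{J1}
J=\epsilon I_i(E)+\tfrac12(n-1)\hbar+O(\hbar^2)\qquad\text{if }V^{(1)}=-nW' .
\ee
Finally, add $W'\phi(W^2)$ to $V^{(l)}$, where $\phi(s)\sim\sum\phi_ks^k$. This leaves the lower orders of $J$ unchanged, and changes its $\hbar^l$ term by
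\be\label{free}
-\frac12\sum_{k\geq0}\binom{2k}{k}4^{-k}\phi_kE^k .
\ee
By Borel's lemma this can be any power series in $E$.

\medskip
\emph{We show that (c) implies (a).} The idea is that each well separately determines all the roots of $\hat P$. Near $x_i$ the potential $V_-$ has a nondegenerate minimum for small $\hbar$. So $V_-=c+\widetilde W^2$ there, with a constant $c\to0$ and $\widetilde W\to W$ in $C^\infty$. Apply (\ref{L})--(\ref{BS}) to $\hat H_--c$, with $\widetilde W$ in place of $W$ and all $V^{(l)}=0$. Truncate $\varphi_j$ and $\lambda_j$ so that $(L-\lambda_j)\varphi_j=O(\hbar^M)$, with $M>n^2$.

Conjugate all the operators as in (\ref{L}). This replaces $\partial$ by $\partial-\widetilde W$, so the coefficients remain bounded in $C^\infty$. For $j<n$ the function $f=\hat q\varphi_j$ is bounded in $C^\infty$, and (\ref{int}) gives
\[
\Big(2\widetilde W\frac d{dx}+\widetilde W'+2\hat s_1'-\lambda_j\Big)f=\hbar f''+O(\hbar^M).
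\]
The operator on the left acts triangularly on Taylor coefficients at the zero of $\widetilde W$. Its diagonal entries tend to $2\omega(k+n-j)\neq0$, $k=0,1,\dots$. So if all the Taylor coefficients of $f$ are $O(\hbar^l)$ with $l<M$, they are all $O(\hbar^{l+1})$. By induction they are $O(\hbar^M)$.

Put $\mathcal E_j=c+\hbar\lambda_j$. The coefficients of $\hat P$ are bounded by (\ref{alg}), and the same relation gives $\hat P(\mathcal E_j)\varphi_j=\hat q^\dagger f+O(\hbar^M)$. Taking the $j$-th Taylor coefficient, we get $\hat P(\mathcal E_j)=O(\hbar^M)$. Each $\mathcal E_j$ is thus within $O(\hbar^{M/n})=o(\hbar^n)$ of a root of $\hat P$. The $n$ numbers $\mathcal E_j$ are spaced by about $2|\omega|\hbar$, so they account for all the roots.

Let $F(\cdot,\hbar)$ be the series inverse to $J(\cdot,\hbar)$. By (\ref{BS}), $\mathcal E_j=c+F(\hbar j,\hbar)+O(\hbar^M)$. The coefficients of $F(J,0)$ tend to those of $G_i(\epsilon J)$. Arrange the $\mathcal E_j$ in increasing order, which reverses the list if $\epsilon=-1$. For $1\leq k\leq n-1$ the $k$-th finite differences of this list are
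\be
\hbar^k\big(G_i^{(k)}(0)+o(1)\big).
\ee
Up to $o(\hbar^n)$ the list is that of the roots of $\hat P$, which is the same for all the wells. So $G_i^{(k)}(0)$ does not depend on $i$, and (a) holds.

\medskip
\emph{We show that (a) implies (b) for bounded data.} If there are no zeros, this follows from Theorem \ref{T1} and (\ref{first}). Otherwise there are finitely many. Let $G$ be the common Taylor polynomial of degree $n-1$ of the $G_i$, and put
\be\label{roots}
m_j=\hbar\Big(j-\frac{n-1}2\Big),\qquad \hat P(E)=\prod_{j=0}^{n-1}\big(E-G(m_j)\big)=E^n+O(\hbar^2).
\ee
We first construct exact solutions with this $\hat P$ near each zero.

Let $\omega<0$, and take $V^{(1)}=-nW'$. With $m=\frac12(n-1)\hbar-J$, Eq.~(\ref{J1}) reads $E=G_i(m)+O(\hbar^2)$. Write $G_i(m)=G(m)+m^n\Gamma(m)$. The relation
\[
E=G(m)+\Gamma(m)\prod_{j=0}^{n-1}(m-m_j)
\]
differs from $E=G_i(m)$ by $O(\hbar^2)$, since $\sum m_j=0$. By (\ref{free}) we can choose $V^{(2)},V^{(3)},\dots$ successively so that it holds to all orders. Then (\ref{BS}) gives $\hbar\lambda_j=G(-m_j)$. For $j<n$ these are precisely the roots of $\hat P$.

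Use Borel's lemma to realize the series $V_-$ and $\varphi_j$ by functions. By part B of the Appendix, the $\varphi_j$ can be corrected by $O(\hbar^\infty)$ so that $L\varphi_j=\lambda_j\varphi_j$ exactly on a fixed neighbourhood of the zero. Here $U_0=(1-n)W'$, whence $g=(\rho')^{-(n-1)/2}$. The Wronskian of $g,g\rho,\dots,g\rho^{n-1}$ is proportional to $g^n(\rho')^{n(n-1)/2}$, and so is a nonzero constant. The monic operator which annihilates $e^{-\Phi/\hbar}\varphi_j$, $j<n$, is therefore smooth and has the form
\[
\hat q=\hat z^n+\hbar c_1\hat z^{n-1}+\dots+\hbar^nc_n,\qquad
c_1=-\big(\ln|\mathrm{Wr}(\varphi_0,\dots,\varphi_{n-1})|\big)'=O(\hbar).
\]
All the $c_k$ have asymptotic expansions in $\hbar$. Since $\hat H_-$ preserves $\ker\hat q$, the operator $\hat q\hat H_-$ is a left multiple of $\hat q$, and (\ref{int}) holds \cite{Crum}. The polynomial in (\ref{alg}) vanishes at the $n$ numbers $\hbar\lambda_j$, so it is $\hat P$. The estimates in (b) hold near the zero.

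If $\omega>0$, we apply the same construction to $-W$, which has the same $G_i$. We then replace $(\hat q,V_-,V_+)$ by $((-1)^n\hat q^\dagger,V_+,V_-)$.

It remains to join the local solutions. Using cutoff functions, choose a series $\hat W=W+O(\hbar^2)$ on $X$ which equals the expansion of the local $\hat s_1/n$ near each zero, and equals $W$ outside a compact set. Away from the zeros Theorem \ref{T1} gives a formal quantization with these $\hat W$ and $\hat P$. By uniqueness it coincides with the expansions of the local solutions near the zeros. By (\ref{rec}) it agrees with (\ref{first}) modulo $\hbar^2$.

Remove from $X$ small neighbourhoods of the zeros. On the rest, realize the series $(u,V_-)$ by functions, and use cutoffs to make them equal to the exact local solutions near the new endpoints. The error in (\ref{Ric}) is $O(\hbar^\infty)$, and it vanishes near these endpoints. Part A of the Appendix removes the error without changing anything near them. Since $u$ determines $\hat q$, the pieces join into the solution required in (b).

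\begin{theorem}\label{T3}
Let $n\geq2$ and let $W$ have only simple interior zeros. Then (c) implies (a). For bounded data the properties (a), (b) and (c) are equivalent. Thus the holomorphic supersymmetry of order $n$ survives quantization if and only if the periods $T_i(E)$ of all the wells agree modulo $E^{n-1}$.
\end{theorem}

For $n=2$, property (a) is the equal-slope condition of \cite{Tka,CP1}. Each further order adds one invariant.

\section{Some examples}\label{S5}

$\bullet$ For $W=\gamma/x$ on $x>0$, the product of the factors $\partial+(\gamma+m_j)/x$, with $m_j$ from (\ref{roots}) increasing to the right, intertwines the potentials
\[
V_\pm=\frac{(\gamma\mp n\hbar/2)^2-\hbar^2/4}{x^2},
\]
and $\hat P=E^n$. Their $\hbar^2$ term is $(n^2-1)\hbar^2/(4x^2)$, in agreement with (\ref{Sch}). The series can thus terminate for a special $W$, although by Theorem \ref{T2} it cannot do so for general $W$ when $n\geq3$.

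\smallskip
$\bullet$ The holomorphic system with $n=3$ has $b=4W^2$. For $W\neq0$, Eq.~(\ref{n3}) gives
\[
\hat W=\frac{12W^4+\hbar^2(WW')'}{6W\sqrt{4W^4+\hbar^2W'^2}},\qquad V_\pm=9\hat W^2-8W^2\pm3\hbar\hat W' .
\]
Expanding in $\hbar$, we find
\[
9\hat W^2-8W^2=\hat W^2+\tfrac43\hbar^2\Big(\frac{W''}W-\frac{W'^2}{2W^2}\Big)+O(\hbar^4).
\]
This reproduces (\ref{Sch}) independently of the calculation in Section \ref{S2}.

\smallskip
$\bullet$ Property (a) is automatic if $W$ has one zero, as for the kink $W=\tanh x$. Such a system can be quantized at every order. In contrast, $W=x^3-x$ has slopes $2,-1,2$ at its zeros. For no $n\geq2$ does it have a smooth quantization on an interval containing $0$ and $1$ in its interior.

\smallskip
$\bullet$ On the circle take
\[
W=\sin x\,\big(1+\tfrac12\sin^{2m}x\,\cos x\big),\qquad m=1,2,\dots
\]
The zeros are $0$ and $\pi$. With $t$ the displacement from the zero,
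\[
W=\sin t+\tfrac12t^{2m+1}+\dots\ \text{ at }0,\qquad -W=\sin t-\tfrac12t^{2m+1}+\dots\ \text{ at }\pi .
\]
The two inverse functions first differ in the term of degree $2m+1$. So $\tau_0,\dots,\tau_{m-1}$ agree at the two zeros, while $\tau_m$ does not. This superpotential is classically supersymmetric at every order, but it can be quantized if and only if $n\leq m+1$. In particular, none of the conditions in (a) is redundant.

\section{Conclusion}\label{S6}

The anomaly of nonlinear supersymmetry has a local part and a global part. The local part can be cancelled at every order $n$, and for holomorphic systems the Schwarzian is always the first correction. What distinguishes $n=2$ is that this correction is also the last one. For $n=3$ a closed expression exists, but it is not polynomial in $\hbar$. For $n\geq4$ no expression with finitely many derivatives exists. The global part cannot be cancelled: all the wells must reproduce the same $n$ factorization energies, and this constrains their classical periods.

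Some questions remain. Our exact solutions are constructed for small $\hbar$ and bounded data. For a superpotential growing at infinity we obtain them only on compact intervals, although the obstruction applies on the whole line. We have not treated multiple zeros, or the points where a non-holomorphic system fails to be regular. Theorem \ref{T2} does not exclude prescriptions that contain integrations. It would also be of interest to know whether the series of Theorem \ref{T1} is Borel summable for analytic $W$, which would select one exact quantization among those with the same expansion.

\section{Appendix. From formal to exact solutions}

\paragraph{A. Regular region.}
Let the data be regular and bounded, and let $\hat P\to P$ as $\hbar\to0$. Identify the residues modulo $\hat P$ with $\R^n$ by the basis $1,E,\dots,E^{n-1}$. Let $u$ and $V_-$ be bounded with all their derivatives, with $u\to w$ uniformly, and suppose that
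\[
e=\hbar u'-u^2-E+V_-=O(\hbar^\infty).
\]
We construct an exact solution $(u+\eta,V_-+h)$ of (\ref{Ric}) with $\eta,h=O(\hbar^\infty)$. Direct integration would amplify $e$ exponentially. Instead we use the potential as a control on short segments, as in the standard proof of local controllability \cite{LM}.

Divide the region into segments of length $\ell\hbar$ with $1\leq\ell\leq2$. On the segment starting at $x_0$, put $t=(x-x_0)/\hbar$. We have to solve
\[
\dot\eta=2u\eta+\eta^2-h-e,\qquad \eta(0)=\eta(\ell)=0 .
\]
Take $h=\sum_{k=0}^{n-1}h_k\chi^{(k)}(t)$, with real constants $h_k$ and a fixed smooth $\chi\geq0$ of unit integral supported in $(0,1)$. Solve with $\eta(0)=0$, and regard $\eta(\ell)\in\R^n$ as a function of $(h_k)\in\R^n$. On a fixed small ball this map has uniformly bounded second derivatives. Its value at the origin is $O(\sup|e|)$. As $\hbar\to0$, its derivative at the origin approaches, uniformly in $x_0$, the map
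\[
(h_k)\mapsto-\int_0^\ell e^{2w(\ell-t)}h(t)\,dt
=-\Big(\int_0^\ell e^{2w(\ell-t)}\chi(t)\,dt\Big)\sum_{k=0}^{n-1}h_k(2w)^k ,\qquad w=w(x_0).
\]
Since $w$ is bounded, the first factor is uniformly invertible in $\A$ if the support of $\chi$ is short enough. The powers $w^k$, $k<n$, form a basis, and the $E^l=(v-w^2)^l$ have bounded coordinates in it. So the derivative is uniformly invertible.

The inverse function theorem now gives $h_k=O(\sup|e|)$ with $\eta(\ell)=0$. On a segment where $e=0$ it gives $h=\eta=0$. Over the whole region $h$ is smooth, and $\eta$ is a continuous solution of a smooth differential equation, hence smooth. Both are $O(\hbar^\infty)$. The same holds for their derivatives, since each differentiation costs only a power of $\hbar$.

\paragraph{B. A zero with $W'(0)<0$.}
Let $(L-\lambda)\varphi=e=O(\hbar^\infty)$ near $0$, with $U$ and $\lambda$ bounded. Let $\varphi+\eta$ be the exact solution with the same Cauchy data at $0$. Then $\hbar\eta''=2W\eta'+(U-\lambda)\eta+e$, and
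\[
\eta'(x)=\frac1\hbar\int_0^x\exp\Big(\frac2\hbar\int_s^xW\Big)\big[(U-\lambda)\eta+e\big](s)\,ds .
\]
On a fixed interval $0\leq x\leq d$ we have $W\leq-cx$ with $c>0$. The exponential is therefore at most $\exp(-cx(x-s)/\hbar)$, and
\[
|\eta'(x)|\leq C\min\Big(\frac x\hbar,\frac1{cx}\Big)\Big(\sup_{[0,x]}|\eta|+\sup|e|\Big).
\]
The integral of the minimum over $[0,d]$ is $O(\ln(1/\hbar))$. Gronwall's inequality gives $\sup|\eta|\leq\hbar^{-C_1}\sup|e|=O(\hbar^\infty)$. The derivatives are estimated from the equation, and the side $x\leq0$ follows by reflection.

\end{document}
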